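\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\D}{D}
\newcommand{\module}{\operatorname{mod}}

\begin{document}
\title[Almost Split Morphisms and Ranks of Multiplication Maps]{Almost Split Morphisms as Tilting Modules and Ranks of Multiplication Maps in Preprojective Algebras}
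\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a linear map underlies a minimal right almost split morphism over some algebra if and only if it is a tilting representation of the associated star-shaped quiver. This strengthens the maximal rank theorem of Diaz and Kleiner and gives a sharp form of their quadratic inequality. We then compute the rank of multiplication of general subspaces by paths of any length, in the Auslander--Reiten quiver of any finite dimensional algebra. For preprojective algebras we determine exactly when all these ranks are maximal, and we find the Hilbert function of a right ideal with general generators of arbitrary degrees.
\end{abstract}
\maketitle

\section{Introduction}
In a polynomial ring, multiplication of a general space of forms of degree $d\ge2$ by the linear forms has maximal rank, meaning that it is injective or surjective. This is a theorem of Hochster and Laksov \cite{HL}. It is the first case of Fr\"oberg's conjecture \cite{Fr}, which predicts the Hilbert function of an ideal generated by general forms of arbitrary degrees. Multiplication by quadrics was treated recently, for $d>2$, by Boij, Dannetun and Lundqvist \cite{BDL}.

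Diaz and Kleiner \cite{DK} proved an analog of the Hochster--Laksov theorem for multiplication by arrows in the preprojective algebra, graded as in \cite{K}. They deduced it from a theorem about an arbitrary minimal right almost split morphism $g:\bigoplus_{i=1}^lV_i^{n_i}\to C$, where the $V_i$ are nonisomorphic indecomposable modules: for general subspaces $U_i\subset V_i$, the restriction of $g$ to $\bigoplus U_i^{n_i}$ has maximal rank. They also showed that $\dim C<\sum(\dim V_i)^2$ when $g$ is surjective. They left open the case of multiplication by paths of a fixed length greater than one, and we know of no later work on it.

We show that $g$ has these properties because it is itself a general linear map. Its components form a representation of the quiver with $n_i$ arrows from the $i$-th vertex to a central vertex. This representation is always a tilting module, so it has an open orbit. Conversely, every tilting representation occurs (Theorem \ref{char}), so no stronger statement about the linear map $g$ is possible. For an almost split sequence $0\to A\to\bigoplus V_i^{n_i}\to C\to0$ we obtain
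\[
\dim A\cdot\dim C\le\sum_{i=1}^l(\dim V_i)^2-\sum_{i=1}^l(n_i+1)-1,
\]
and equality occurs for every choice of $l,n_1,\dots,n_l$.

Unlike maximal rank, genericity passes from one almost split sequence to the next. This allows us to compute the rank of multiplication by paths of every length, over every finite dimensional algebra (Theorem \ref{paths}). The coranks obey the additivity rule of almost split sequences, with negative values replaced by zero. For the preprojective algebra of a connected quiver, the ranks are all maximal if and only if the quiver has at most two vertices or is one of three small Dynkin quivers (Theorem \ref{class}). We also solve the analog of Fr\"oberg's problem for right ideals and, outside Dynkin type, for all finitely presented graded modules (Corollary \ref{froberg}). We make no claim about Fr\"oberg's conjecture itself.

Several earlier ideas play a part. The link between tilting modules and sections of Auslander--Reiten quivers is classical, and we use it for the converse in Theorem \ref{char}. The criterion of Liu and Skowro\'nski \cite[VIII.5.6]{ASS} recognizes a tilted algebra from a faithful section that satisfies a vanishing condition on morphisms; our direct implication has no such hypotheses. The rank condition of Section 2 is modelled on the formulas of Schofield \cite{S2} and Crawley-Boevey \cite{CB} for general representations. Reflection of general representations goes back to Kac \cite{Kac}, and our choice of irreducible morphisms follows Riedtmann's construction of well-behaved functors \cite{Rie}, see also \cite{CLT}. Truncated additivity rules are familiar from hammocks \cite{RV} and from Iyama's ladders \cite{Iy}.

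Section 2 contains a theorem of linear algebra about bipartite quivers and a lemma on generic families of representations. Section 3 applies them to irreducible morphisms, computes the ranks, and recalls the preprojective algebra. Section 4 gives the consequences for that algebra and two examples.

Throughout, $k$ is an algebraically closed field, $\D=\Hom_k(-,k)$, and $[n]_+=\max(n,0)$. Modules and representations are finite dimensional, except for graded modules over the preprojective algebra. A statement holds for a general point of an irreducible variety if it holds on a nonempty open subset. Our references for representation theory are \cite{ARS,ASS,Ri}.

\section{The General Theorem}

Let $\Delta$ be a finite bipartite quiver, so that its vertex set is $I\sqcup J$ and each arrow goes from $I$ to $J$. The group $\GL(\alpha)=\prod_v\GL(\alpha_v)$ acts on the affine space $\Rep(\Delta,\alpha)$ of representations of dimension vector $\alpha$. A representation $R$ is \emph{rigid} if $\Ext^1(R,R)=0$, or equivalently if its orbit is open. It is \emph{tilting} if, in addition, the number of its nonisomorphic indecomposable summands equals the number of vertices. Repeated summands are allowed.

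Fix a representation $R$. Every representation $N$ of $\Delta$ gives a linear map
\[
\Phi_N=\sum_aR_a\otimes N_a:\bigoplus_{i\in I}R_i\otimes N_i\longrightarrow\bigoplus_{j\in J}R_j\otimes N_j,
\]
where $a$ runs through the arrows. A subrepresentation $N'\subset N$ puts $\Phi_N$ in block triangular form, with diagonal blocks $\Phi_{N'}$ and $\Phi_{N/N'}$. Set
\[
p(N')=\sum_{i\in I}\dim R_i\dim(N_i/N_i'),\qquad q(N')=\sum_{j\in J}\dim R_j\dim N'_j.
\]
These are the dimensions of the domain of $\Phi_{N/N'}$ and of the codomain of $\Phi_{N'}$. Hence
\begin{equation}\label{block}
\rank\Phi_N\le p(N')+\rank\Phi_{N'},\qquad \rank\Phi_N\le\rank\Phi_{N/N'}+q(N'),
\end{equation}
and in particular $\rank\Phi_N\le p(N')+q(N')$.

\begin{definition}
The representation $R$ has the block rank property if every $N$ has a subrepresentation $N'$ with $\rank\Phi_N=p(N')+q(N')$.
\end{definition}

To compare this with \cite{DK}, consider a linear map
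\begin{equation}\label{T}
T:\bigoplus_{i=1}^lV_i\otimes W_i\to U.
\end{equation}
After a choice of bases in the $W_i$, it becomes a representation $R(T)$ of the star-shaped quiver with $I=\{1,\dots,l\}$, $J=\{0\}$, and $\dim W_i$ arrows from $i$ to $0$. The hypothesis of \cite[Theorem 2.1]{DK}, called the right omnipresent maximal rank property, is that $T$ has maximal rank on $\bigoplus V_i\otimes W_i'$ for all subspaces $W_i'\subset W_i$. This is the block rank property for those $N$ in which $N_0=k$, $N_i=W_i'$, and the arrows act by the coordinate functions.

\begin{theorem}\label{main}
If $R$ has the block rank property, then $R$ is rigid. If moreover all $R_v$ are nonzero and no $\Phi_N$ with nonzero domain is bijective, then $R$ is tilting.
\end{theorem}

We first express extension groups in terms of the maps $\Phi_N$.

\begin{lemma}\label{ext}
For every representation $M$ there is a representation $N$, generated by the spaces $N_i=\D M_i$ for $i\in I$, such that $\Coker\Phi_N\cong\Ext^1(M,R)$ and $\Ker\Phi_N$ is the image of the restriction map
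\[
\Hom(M,R)\to\bigoplus_{i\in I}\Hom_k(M_i,R_i)=\bigoplus_{i\in I}R_i\otimes N_i.
\]
\end{lemma}
\begin{proof}
For $j\in J$ put $E_j=\bigoplus_{a:i\to j}M_i$ and $K_j=\Ker(E_j\to M_j)$. The spaces $\Hom(M,R)$ and $\Ext^1(M,R)$ are the kernel and cokernel of the standard map
\[
\bigoplus_{v}\Hom_k(M_v,R_v)\to\bigoplus_{j\in J}\Hom_k(E_j,R_j),\qquad(f_v)\mapsto(R_af_i-f_jM_a)_{a:i\to j}.
\]
The image of the summand $\Hom_k(M_j,R_j)$ consists of the maps $E_j\to R_j$ that vanish on $K_j$. Factoring out these summands and their images leaves a map $\bigoplus_i\Hom_k(M_i,R_i)\to\bigoplus_j\Hom_k(K_j,R_j)$ with the required kernel and cokernel. It equals $\Phi_N$, where $N_j=\D K_j$ and $N_a$ is dual to the projection $K_j\to M_i$ indexed by $a$. Since $\D E_j\to\D K_j$ is surjective, the $N_i$ generate $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{ext} with $M=R$, and choose $N'$ with $\rank\Phi_N=p(N')+q(N')$. By \eqref{block}, $\Phi_{N'}$ is surjective and $\Phi_{N/N'}$ is injective. The element $(1_{R_i})_{i\in I}$ lies in $\Ker\Phi_N$, and hence in $\bigoplus R_i\otimes N'_i$. This forces $N_i'=\D R_i=N_i$ for all $i\in I$, so $N'=N$. Thus $\Phi_N$ is surjective and $\Ext^1(R,R)=0$.

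Suppose that the additional hypotheses hold and $R$ is not tilting. If a rigid representation of an acyclic quiver with $n$ vertices has $m$ nonisomorphic indecomposable summands, its perpendicular categories are categories of representations of quivers with $n-m$ vertices \cite[Section 2]{S1}. So there is $M\ne0$ with $\Hom(M,R)=\Ext^1(M,R)=0$. The map $\Phi_N$ of Lemma \ref{ext} is then bijective, whence $M_i=0$ for all $i\in I$. But now $\Hom(M,R)=\bigoplus_{j\in J}\Hom_k(M_j,R_j)\ne0$, a contradiction.
\end{proof}

Rigidity can be lost on passing to a quotient. The following weaker property survives.

\begin{definition}
Let $F$ be a representation of $\Delta$ that depends on a point of an irreducible variety. We call $F$ generic of dimension $\alpha$ if, for every nonempty $\GL(\alpha)$-stable open set $O\subset\Rep(\Delta,\alpha)$, the value of $F$ at a general point is isomorphic to a member of $O$.
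\end{definition}

Genericity is preserved by restriction to a full subquiver, and by a change of basis in the span of the arrows between two vertices. Indeed, both operations are given by equivariant linear surjections of representation spaces.

\begin{lemma}\label{generic}
$\mathrm{(a)}$ Let $R$ be rigid, and let $U_j\subset R_j$, $j\in J$, run through the subspaces of prescribed dimensions. Then $R/\bigoplus_jU_j$ is generic.

$\mathrm{(b)}$ Let $F$ be generic of dimension $\alpha$. Form $\Delta^+$ by reversing all arrows of $\Delta$ and adding a finite set $I'$ of new vertices, with any arrows from $J$ to $I'$. For $i\in I\sqcup I'$ put $E_i=\bigoplus_{j\to i}F_j$ and $\eta_i=\sum_{j\to i}\alpha_j$, the sums being over arrows of $\Delta^+$. Let $F^+$ be a representation of $\Delta^+$, with the same parameters and with $F_j^+=F_j$ for $j\in J$, such that
\begin{itemize}
\item for $i\in I$, the map $E_i\to F_i^+$ is a cokernel of $F_i\to E_i$;
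\item for $i\in I'$, it is injective, with cokernel of a fixed dimension $m_i$.
\end{itemize}
Then $F^+$ is generic. Its dimension vector $\alpha^+$ has $\alpha^+_i=[\eta_i-\alpha_i]_+$ for $i\in I$ and $\alpha_i^+=\eta_i+m_i$ for $i\in I'$.
\end{lemma}
\begin{proof}
(a) Let $\alpha$ be the dimension vector of the quotient, and let $O$ be as in the definition. Composition with fixed surjections $\pi_j:R_j\to k^{\alpha_j}$ maps the representation space of $R$ linearly onto $\Rep(\Delta,\alpha)$. The preimage of $O$ meets the open orbit, say in $gR$. Since $O$ is stable, composition with the $\pi_jg_j$ sends $R$ into $O$. Thus the tuples of surjections that send $R$ into $O$ form a nonempty open set. Their kernels form a nonempty open subset of the product of Grassmannians.

(b) Let $\Omega\subset\Rep(\Delta,\alpha)$ be the open set on which all maps $k^{\alpha_i}\to k^{\eta_i}$ have maximal rank. Let $\Omega^+\subset\Rep(\Delta^+,\alpha^+)$ be the open set on which all maps $k^{\eta_i}\to k^{\alpha^+_i}$ have maximal rank. Taking images and kernels, respectively, gives surjective morphisms
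\[
\Omega\overset{\iota}\longrightarrow\prod_{i\in I}\operatorname{Gr}\bigl(\min(\alpha_i,\eta_i),k^{\eta_i}\bigr)\overset{\kappa}\longleftarrow\Omega^+,
\]
equivariant for $\prod_{j\in J}\GL(\alpha_j)$. The map $\kappa$ is open, and its fibers are the orbits of $\prod_{i\in I\sqcup I'}\GL(\alpha_i^+)$. Given a nonempty stable open set $O^+\subset\Rep(\Delta^+,\alpha^+)$, the set $O=\iota^{-1}\kappa(O^+\cap\Omega^+)$ is therefore nonempty, stable and open. Whenever $F$ is isomorphic to a member of $O$, the representation $F^+$ is isomorphic to a member of $O^+$.
\end{proof}

\section{Almost Split Morphisms and Preprojective Algebras}

Let $\Lambda$ be any associative $k$-algebra, and let $\rad$ be the radical of the category $\module\Lambda$ of finite dimensional left modules. If a morphism $\bigoplus V_i^{n_i}\to C$ is minimal right almost split, with the $V_i$ indecomposable and nonisomorphic, then its components give bases of the spaces $\rad(V_i,C)/\rad^2(V_i,C)$. Any other lifts of bases again form a minimal right almost split morphism. The dual statements also hold \cite[2.2]{Ri}.

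\begin{proposition}\label{irr}
Let $R$ be a representation of the bipartite quiver $\Delta$ by indecomposable $\Lambda$-modules. Assume that the $R_i$, $i\in I$, are pairwise nonisomorphic, and that so are the $R_j$, $j\in J$. Assume also that for all $i,j$ the maps $R_a$, $a:i\to j$, belong to $\rad(R_i,R_j)$ and are linearly independent modulo $\rad^2(R_i,R_j)$. Then, as a representation by vector spaces, $R$ has the block rank property and is tilting.
\end{proposition}
\begin{proof}
Each $\Phi_N$ is a morphism in the radical of $\module\Lambda$, so it cannot be bijective unless its domain is zero. By Theorem \ref{main} it suffices to prove the block rank property. Factor $\Phi_N$ through its image $L$:
\[
\bigoplus_{i\in I}R_i\otimes N_i\overset{\varphi}\longrightarrow L\overset{\psi}\longrightarrow\bigoplus_{j\in J}R_j\otimes N_j.
\]
For an indecomposable $Z$ put $S_Z=\Hom_\Lambda(Z,-)/\rad(Z,-)$. A morphism is a split monomorphism, a split epimorphism, or radical if and only if every $S_Z$ sends it to an injection, a surjection, or zero, respectively. Since $k$ is algebraically closed, our assumptions give linear maps
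\[
S_{R_i}(\varphi):N_i\to S_{R_i}(L),\qquad S_{R_j}(\psi):S_{R_j}(L)\to N_j.
\]
Let $N_i'$ be the kernel of the first and $N_j'$ the image of the second.

Take $x\in N_i'$, and let $\xi\in\D N_j$ vanish on $N_j'$. The morphisms $\varphi(-\otimes x):R_i\to L$ and $(1\otimes\xi)\psi:L\to R_j$ are radical. Their composite $\sum_{a:i\to j}\xi(N_ax)R_a$ therefore lies in $\rad^2$, so all $\xi(N_ax)$ vanish. This shows that $N'$ is a subrepresentation.

Choose complements $N''_v$ to $N'_v$, and put $X=\bigoplus_iR_i\otimes N_i''$ and $Y=\bigoplus_jR_j\otimes N_j'$. Then $\varphi$ induces a split monomorphism $X\to L$, and $\psi$ induces a split epimorphism $L\to Y$. Write $L=X\oplus L'$ accordingly. The composite $X\to L\to Y$ is radical, so $L'\to Y$ is still a split epimorphism. Hence
\[
\rank\Phi_N=\dim L\ge\dim X+\dim Y=p(N')+q(N').
\]
The opposite inequality follows from \eqref{block}.
\end{proof}

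\begin{theorem}\label{char}
Let $T$ be a linear map as in \eqref{T}, with $l\ge1$ and all $V_i$, $W_i$, $U$ nonzero. The following are equivalent.
\begin{itemize}
\item[$\mathrm{(a)}$] The spaces $V_i$ and $U$ carry module structures over some $k$-algebra for which the $V_i$ are indecomposable and nonisomorphic and $T$ is a minimal right almost split morphism.
\item[$\mathrm{(b)}$] The representation $R(T)$ is tilting.
\end{itemize}
In this case the orbit of $T$ under $\GL(U)\times\prod_i\GL(V_i)$ is open in the space of all linear maps $\bigoplus V_i\otimes W_i\to U$.
\end{theorem}
\begin{proof}
Proposition \ref{irr} shows that (a) implies (b), and the last assertion restates rigidity.

Assume (b). Let $\Delta$ be the star-shaped quiver, $R=R(T)$, and $\Lambda=\End(R)$. Then $\Lambda$ acts on each $R_v$, and $T$ is $\Lambda$-linear. We have $R_v=\D\Hom(R,Q_v)$, where $Q_v$ is the indecomposable injective representation at $v$. The functor $\Hom(R,-)$ is fully faithful on injectives, and it sends the $Q_v$ to a section of an Auslander--Reiten component with the same underlying graph as $\Delta$ \cite[VI.3.8 and VIII.3.5]{ASS}. So the $R_v$ are nonisomorphic indecomposable modules, the $R_a$ form bases of the spaces $\Hom_\Lambda(V_i,U)$, and the $R_v$ form a section isomorphic to $\Delta$.

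If $Z\to U$ is irreducible with $Z$ indecomposable, then $Z$ or $\tau^{-1}Z$ lies in the section \cite[VIII.1.4]{ASS}. The second case would give an arrow of the section starting at $U$, which is impossible. Thus the $V_i$ are the only immediate predecessors of $U$, and $T$ is minimal right almost split.
\end{proof}

Applying $\D$ gives the same characterization of minimal left almost split morphisms. The next statement improves parts (c), (f) and (g) of \cite[Proposition 3.1]{DK}.

\begin{corollary}\label{ineq}
Let $0\to A\to\bigoplus_{i=1}^lV_i^{n_i}\to C\to0$ be an almost split sequence, where the $V_i$ are nonisomorphic indecomposable modules and $n_i\ge1$. Put $n=\sum n_i$. Then
\[
\sum_{i=1}^l(\dim V_i)^2-\dim A\cdot\dim C\ge n+l+1.
\]
For every choice of $l,n_1,\dots,n_l$ there is a sequence for which equality holds.
\end{corollary}
\begin{proof}
Let $R$ be the tilting representation of the star-shaped quiver $\Delta$ given by the right-hand morphism. As $R$ is rigid, the Euler form gives
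\[
\dim\End(R)=\sum(\dim V_i)^2+(\dim C)^2-\dim C\sum n_i\dim V_i,
\]
which is the left side of the inequality.

Let $E$ be the basic algebra of $\End(R)$. Up to passing to the opposite algebra, $E$ is derived equivalent to $k\Delta$ \cite{Ha}. So it has center $k$, and $E/\rad E=k^{l+1}$. The groups of inner automorphisms of $E$ and $k\Delta$ thus both have maximal tori of dimension $l$. The identity component of the outer automorphism group is a derived invariant \cite{HS}, so the maximal tori of $\Aut E$ and $\Aut k\Delta$ have the same dimension. Rescaling the arrows of $\Delta$ shows that this dimension is at least $n$. A torus in $\Aut E$ acts semisimply on $E$ and trivially on $k^{l+1}$, hence faithfully on $\rad E$. Therefore $\dim\rad E\ge n$, and $\dim\End(R)\ge\dim E\ge n+l+1$.

For equality, take $\Lambda=k\Delta$ and let $A$ be the simple projective module. Then $\dim V_i=n_i+1$ and $\dim C=\sum n_i(n_i+1)-1$.
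\end{proof}

From now on $\Lambda$ is finite dimensional. For an indecomposable $C$, let $\theta C\to C$ be minimal right almost split and let $\tau C$ be its kernel. If $C$ is projective, this means $\theta C=\rad C$ and $\tau C=0$. Let $[M:C]$ be the multiplicity of $C$ as a direct summand of $M$. The definition of an almost split morphism gives the well-known formula
\begin{equation}\label{aus}
\dim\Hom(M,C)-\dim\Hom(M,\theta C)+\dim\Hom(M,\tau C)=[M:C].
\end{equation}
Put $\epsilon(C)=[\Lambda:C]$. This is $\dim(C/\rad C)$ if $C$ is projective, and $0$ otherwise. Functions on indecomposable modules are extended additively to all modules.

In order to multiply by paths we must choose irreducible morphisms. Let $\mathcal C$ be a set of representatives for the vertices of a union of Auslander--Reiten components.

\begin{definition}
A mesh system on $\mathcal C$ is a choice of complements $W^j(B,C)$ to $\rad^2(B,C)$ in $\rad(B,C)$, for $j\ge0$ and $B,C\in\mathcal C$, with the following property. For every $j\ge0$ and every nonprojective $C\in\mathcal C$, the evaluation map fits into an almost split sequence
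\begin{equation}\label{mesh}
0\to\tau C\to\bigoplus_{B\in\mathcal C}B\otimes W^{j+1}(B,C)\to C\to0
\end{equation}
whose first map has its components in the spaces $W^j(\tau C,B)$.
\end{definition}

Mesh systems always exist. Choose $W^0$ arbitrarily. Given $W^j$ and a nonprojective $C$, bases of the $W^j(\tau C,B)$ form a minimal left almost split morphism, and the components of its cokernel span suitable spaces $W^{j+1}(B,C)$. For projective $C$ any choice will do.

Fix a mesh system. Given subspaces $U(C)\subset C$ for $C\in\mathcal C$, put
\[
U_{-1}(C)=0,\qquad U_0(C)=U(C),\qquad U_{j+1}(C)=\sum_BW^{j+1}(B,C)\,U_j(B)\quad(j\ge0).
\]
Thus $U_r(C)$ is spanned by the images of the given subspaces under the paths of length $r$ that end at $C$. It depends on only finitely many of these subspaces.

\begin{theorem}\label{paths}
Given integers $0\le u(C)\le\dim C$, define $h_{-1}(C)=\dim C$, $h_0(C)=\dim C-u(C)$, and
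\begin{equation}\label{rec}
h_{j+1}(C)=\bigl[h_j(\theta C)-h_{j-1}(\tau C)+\epsilon(C)\bigr]_+\qquad(j\ge0).
\end{equation}
Let $r\ge0$ and $C\in\mathcal C$. For general subspaces $U(B)\subset B$ of dimensions $u(B)$, the codimension of $U_r(C)$ in $C$ is $h_r(C)$.
\end{theorem}
\begin{proof}
Put $\mathcal C_r=\{C\}$. For $j=r,\dots,0$ let $\mathcal C_{j-1}$ be the finite set of immediate predecessors of members of $\mathcal C_j$. Let $\Delta_j$ be the bipartite quiver on the disjoint union $\mathcal C_{j-1}\sqcup\mathcal C_j$ whose arrows from $A\in\mathcal C_{j-1}$ to $B\in\mathcal C_j$ are a basis of $W^j(A,B)$. The spaces $A/U_{j-1}(A)$ and $B/U_j(B)$ form a representation $F^j$ of $\Delta_j$. We show by induction that $F^j$ is generic, with dimensions $h_{j-1}$ on $\mathcal C_{j-1}$ and $h_j$ on $\mathcal C_j$.

For $j=0$ this follows from Proposition \ref{irr} and Lemma \ref{generic}(a). Suppose that it holds for some $j<r$. For $Z\in\mathcal C_{j+1}$ consider the map
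\[
E_Z=\bigoplus_{B\in\mathcal C_j}\bigl(B/U_j(B)\bigr)\otimes W^{j+1}(B,Z)\longrightarrow Z/U_{j+1}(Z).
\]
If $Z$ is projective, evaluation identifies $\bigoplus B\otimes W^{j+1}(B,Z)$ with $\rad Z$. So the displayed map is injective, with cokernel of dimension $\epsilon(Z)$.

If $Z$ is not projective, then $\tau Z\in\mathcal C_{j-1}$, and by \eqref{mesh} the displayed map is a cokernel of $\tau Z/U_{j-1}(\tau Z)\to E_Z$. The components of the first map in \eqref{mesh} are bases of the spaces $W^j(\tau Z,B)$. After a change of bases they are the arrows of $\Delta_j$ that start at $\tau Z$.

Now delete from $\Delta_j$ the vertices in $\mathcal C_{j-1}$ that are not of the form $\tau Z$ with $Z\in\mathcal C_{j+1}$. Then $F^{j+1}$ arises from the restriction of $F^j$ as in Lemma \ref{generic}(b), where $I'$ is the set of projectives in $\mathcal C_{j+1}$. So $F^{j+1}$ is generic, with the dimensions given by \eqref{rec}.
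\end{proof}

For $r=1$ the theorem reads $h_1(C)=[\dim C-u(\theta C)]_+$, which is the maximal rank theorem \cite[Proposition 3.1(b)]{DK}.

We next allow all morphisms instead of paths of one length. Let $X_1,\dots,X_n,Y$ be modules. For $f:X_1\oplus\dots\oplus X_n\to Y$ and $0\le q\le n$, let $f_{\le q}$ be the restriction of $f$ to $X_{\le q}=X_1\oplus\dots\oplus X_q$, and put $Y_q=\Coker f_{\le q}$. There are exact sequences $X_q\to Y_{q-1}\to Y_q\to0$. For a fixed module $M$, the space $\Hom(Y_q,M)=\Ker\Hom(f_{\le q},M)$ has constant dimension for general $f$. Hence so does the cokernel of $\Hom(Y_{q-1},M)\to\Hom(X_q,M)$, whose dimension is
\begin{equation}\label{H}
H_q(M)=\dim\Hom(X_q,M)-\dim\Hom(Y_{q-1},M)+\dim\Hom(Y_q,M).
\end{equation}
Summing over $q$ gives $\dim\Coker\Hom(f,M)=\sum_qH_q(M)$. By \eqref{aus}, the multiplicity $m_q(C)=[Y_q:C]$ is also constant for general $f$, and $m_0(C)=[Y:C]$.

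\begin{theorem}\label{morph}
Assume that $\Hom(X_p,\tau X_q)=0$ whenever $p\le q$. Then for every indecomposable $C$ and $1\le q\le n$ we have $H_q(C)=[z]_+$ and $m_q(C)=[-z]_+$, where
\[
z=H_q(\theta C)-H_q(\tau C)+[X_q:C]-m_{q-1}(C).
\]
\end{theorem}
\begin{proof}
Formulas \eqref{aus} and \eqref{H} give $H_q(C)-m_q(C)=z$. Both $H_q(C)$ and $m_q(C)$ are nonnegative, so it suffices to show that $m_q(C)>0$ implies $H_q(C)=0$.

We use an observation that goes back to Flanders \cite{Fl}. If $P$ has the largest rank in a linear space of linear maps, then $Q(\Ker P)\subset\Img P$ for every $Q$ in that space. Indeed, let $Pv_1,\dots,Pv_m$ be a basis of $\Img P$, and suppose that $Pv=0$ and $Qv\notin\Img P$. For general $\lambda\in k$, the vectors $(P+\lambda Q)v_i$ and $Qv$ are $m+1$ independent vectors in the image of $P+\lambda Q$, which is impossible.

Let $f$ be general, and let $\varphi:Y\to C$ be the composite of $Y\to Y_q$ with a split epimorphism $Y_q\to C$. Take any $\xi:X_q\to C$. The module $L=\Img f_{\le q}$ satisfies $\Hom(L,\tau X_q)=0$, so $\Ext^1(X_q,L)=0$ by the Auslander--Reiten formula. Thus $\xi$ lifts first to $Y_q$ and then to $Y$. Extend the lift by zero to a morphism $f':X_{\le q}\to Y$.

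Apply the observation to $P=\Hom(f_{\le q},C)$ and $Q=\Hom(f',C)$. Since $\varphi f_{\le q}=0$, we obtain $\psi:Y\to C$ with $\psi f_{\le q}=\varphi f'$. Then $\psi f_{\le q-1}=0$, so $\psi$ induces a morphism $Y_{q-1}\to C$, and its composite with $X_q\to Y_{q-1}$ is $\xi$. Hence $H_q(C)=0$.
\end{proof}

We now recall the preprojective algebra. Let $\Gamma$ be a finite quiver without oriented cycles. Its double $\bar\Gamma$ has an additional arrow $\gamma^*:t\to s$ for each arrow $\gamma:s\to t$ of $\Gamma$. Paths are composed from right to left. Fix nonzero scalars $a(\gamma)$ and $b(\gamma)$, and let
\[
\Pi=k\bar\Gamma\Big/\Bigl(\sum_{\gamma}\bigl(a(\gamma)\gamma^*\gamma-b(\gamma)\gamma\gamma^*\bigr)\Bigr).
\]
Give each $\gamma$ degree $0$ and each $\gamma^*$ degree $1$. Let $\Pi_d$ be the component of degree $d$, and let $\Pi_{d,r}\subset\Pi_d$ be spanned by the paths of length $r$. With $e_t$ the trivial path at $t$, the space $V_d^t=\Pi_de_t$ is a left module over $\Pi_0=k\Gamma$.

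By \cite[Theorem 1.1 and Corollary 1.3]{K}, see also \cite[Theorem 3.2]{DK}, the nonzero $V_d^t$ are the indecomposable preprojective $k\Gamma$-modules, each occurring once. The projective ones are the $V_0^t$. For $V^t_d\ne0$ we have
\[
\tau V_d^t=V_{d-1}^t,\qquad\theta V_d^t=\bigoplus_{\gamma:t\to s\text{ in }\bar\Gamma}V^s_{d-\deg\gamma},
\]
and up to nonzero scalars the components of $\tau V^t_d\to\theta V^t_d\to V^t_d$ are the right multiplications by the arrows. So the spans of these multiplications form a mesh system, independent of $j$.

Repeated factorization through the maps $\theta V_d^t\to V_d^t$ shows that every morphism $V_c^s\to V_d^t$ is right multiplication by an element of $e_s\Pi_{d-c}e_t$. If both modules are nonzero and $c\le d$, then $\tau^c$ identifies $\Hom(V_c^s,V_d^t)$ with $\Hom(V^s_0,V^t_{d-c})=e_s\Pi_{d-c}e_t$. Comparing dimensions, we see that right multiplication is an isomorphism
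\begin{equation}\label{hom}
e_s\Pi_{d-c}e_t\cong\Hom(V_c^s,V_d^t)\qquad\text{whenever }V_c^s\ne0\ne V_d^t.
\end{equation}

\section{Corollaries and Examples}

For subspaces $U_c^s\subset V_c^s$ and $r\ge0$, multiplication by the paths of length $r$ is the map
\[
\mu_r(V_d^t):\bigoplus_{s,c}U_c^s\otimes e_s\Pi_{d-c,r}e_t\longrightarrow V_d^t.
\]
Its image is $U_r(V^t_d)$, so Theorem \ref{paths} answers the question of Diaz and Kleiner as follows.

\begin{corollary}\label{prep}
Let $V_d^t\ne0$. For general subspaces $U_c^s\subset V^s_c$ of dimensions $u(V_c^s)$, the map $\mu_r(V_d^t)$ has rank $\dim V_d^t-h_r(V_d^t)$. Here $h_r$ is given by \eqref{rec}, with $\epsilon(V_0^s)=1$ and $\epsilon(V_c^s)=0$ for $c>0$.
\end{corollary}

We turn to the analog of Fr\"oberg's problem. The recursions below determine their solutions, because a preprojective component has no oriented cycles and each of its vertices has finitely many predecessors.

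\begin{corollary}\label{froberg}
$\mathrm{(a)}$ Let $\mathfrak a$ be the right ideal of $\Pi$ generated by $u(V_c^s)$ elements of each nonzero $V_c^s$. Define $H$ on the indecomposable preprojective modules by
\[
H(C)=\bigl[H(\theta C)-H(\tau C)+\epsilon(C)-u(C)\bigr]_+.
\]
For each $t$ and $d$, a general choice of generators gives $\dim(\Pi/\mathfrak a)_de_t=H(V_d^t)$.

$\mathrm{(b)}$ Let $\Gamma$ be connected and not Dynkin. Let $G$ be the cokernel of a morphism
\[
\bigoplus_{s,\,c\ge0}e_s\Pi(-c)^{y(s,c)}\longrightarrow\bigoplus_{s,\,c\ge0}e_s\Pi(-c)^{x(s,c)}
\]
of finitely generated graded right modules. Let $c_1>\dots>c_n$ be the degrees of the generators of the target, and put
\[
X_q=\bigoplus_s(V^s_{c_q})^{x(s,c_q)},\qquad Y=\bigoplus_{s,c}(V_c^s)^{y(s,c)}.
\]
For each $t$ and $d$, a general morphism gives $\dim G_de_t=\sum_qH_q(V_d^t)$, where the $H_q$ are computed by the recursion of Theorem \ref{morph}.
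\end{corollary}
\begin{proof}
(a) A choice of the generators of degree at most $d$ is a morphism $f$ from $X_1=k\Gamma$ to $Y=\bigoplus_{s,\,c\le d}(V_c^s)^{u(V_c^s)}$. By \eqref{hom}, the cokernel of $\Hom(f,V_d^t)$ is $(\Pi/\mathfrak a)_de_t$. Since $\tau X_1=0$, Theorem \ref{morph} applies with $n=1$.

(b) Here $V_c^s\ne0$ for all $c\ge0$. By \eqref{hom}, the morphisms in question correspond linearly and bijectively to the morphisms $f:\bigoplus X_q\to Y$, and $G_de_t=\Coker\Hom(f,V_d^t)$. For $p\le q$ we have $c_p>c_q-1$, so $\Hom(X_p,\tau X_q)=0$ and Theorem \ref{morph} applies.
\end{proof}

Suppose that $\Gamma$ consists of $m\ge2$ arrows from a vertex $1$ to a vertex $0$. Put $Z_{2d}=V_d^0$ and $Z_{2d+1}=V_d^1$, so that $\theta Z_i=Z_{i-1}^m$ and $\tau Z_i=Z_{i-2}$. If $u(Z_0)=0$, part (a) takes exactly Fr\"oberg's form:
\begin{equation}\label{series}
\sum_{i\ge0}H(Z_i)z^i=\left[\frac{1+z-\sum_iu(Z_i)z^i}{1-mz+z^2}\right].
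\end{equation}
The brackets mean that the series is cut off at its first nonpositive coefficient. On larger quivers the recursion can be truncated at one vertex and continue at another, and this destroys maximal rank.

\begin{theorem}\label{class}
For a connected quiver $\Gamma$ without oriented cycles, the following are equivalent.
\begin{itemize}
\item[$\mathrm{(a)}$] For all $r,t,d$, the map $\mu_r(V_d^t)$ has maximal rank for general subspaces of any prescribed dimensions.
\item[$\mathrm{(b)}$] The same holds for $r=2$ and $r=3$.
\item[$\mathrm{(c)}$] $\Gamma$ has at most two vertices, or is of type $A_3$ with no path of length two, or is of type $D_4$ with all three arrows starting at the branch vertex.
\end{itemize}
\end{theorem}

For $j\ge1$ write $\tilde h_j(C)=h_{j-1}(\theta C)-h_{j-2}(\tau C)+\epsilon(C)$, so that $h_j(C)=[\tilde h_j(C)]_+$.

\begin{lemma}\label{fail}
Let $C=V_d^t\ne0$, let $B$ be an indecomposable summand of $\theta C$, and let $r\in\{2,3\}$. If $\tilde h_{r-1}(B)<0$, then $\mu_r(C)$ is not injective for general subspaces.
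\end{lemma}
\begin{proof}
For an indecomposable preprojective $Z$, let $\sigma_j(Z)$ and $\kappa_j(Z)$ be the dimensions of the domain and the kernel of $\mu_j(Z)$. Put $\sigma_{-1}=\kappa_{-1}=0$. Since $\Pi$ has one quadratic relation at each vertex, there are exact sequences
\[
\Pi e_t\to\bigoplus_{\gamma:t\to s\text{ in }\bar\Gamma}\Pi e_s\to\Pi e_t,
\]
compatible with length and degree. They give $\sigma_j(Z)\ge\sigma_{j-1}(\theta Z)-\sigma_{j-2}(\tau Z)$ for $j\ge1$. We also have $\kappa_j(Z)=\sigma_j(Z)-\dim Z+h_j(Z)$ and $\dim Z=\dim\theta Z-\dim\tau Z+\epsilon(Z)$. Therefore
\[
\kappa_j(Z)\ge\kappa_{j-1}(\theta Z)-\kappa_{j-2}(\tau Z)+[-\tilde h_j(Z)]_+.
\]
Note that $\kappa_0=0$. For $r=2$ we get $\kappa_2(C)\ge\kappa_1(B)>0$. For $r=3$ we use that $\tau C$ is a summand of $\theta B$. This gives $\kappa_2(B)>\kappa_1(\tau C)$, and so $\kappa_3(C)\ge\kappa_2(B)-\kappa_1(\tau C)>0$.
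\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
When every vertex of $\Gamma$ is a sink or a source, we arrange the preprojective modules in layers: the $V_0^t$ for the sinks $t$, the $V_0^t$ for the sources $t$, the $V_1^t$ for the sinks $t$, and so on. Multiplication by an arrow leads from one layer to the next.

(c)$\Rightarrow$(a). The cases $r\le1$ are clear from Corollary \ref{prep}, so let $r\ge2$. In types $A_1$ and $A_2$ all paths of length $r$ vanish in $\Pi$. If the relevant subspaces lie in the first layer, they are spanned by trivial paths, and $\mu_r$ is injective.

Let $\Gamma$ have two vertices and $m\ge2$ arrows, and consider a general $u$-dimensional subspace of $Z_i$ with $i\ge1$. By \eqref{aus} and \eqref{hom}, the coefficient of $z^{i+r}$ in $(1+z-uz^i)/(1-mz+z^2)$ is the dimension of the target of $\mu_r(Z_{i+r})$ minus that of its domain. By \eqref{series} the corank equals this coefficient or is zero, so the rank is maximal.

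For the three remaining quivers the last layer consists of one-dimensional modules. By \eqref{hom}, a general $\mu_r$ into that layer is nonzero unless its domain is zero, so it has maximal rank. This settles $A_3$, which has four layers. For $D_4$ the dimensions in the six layers are
\[
(1,1,1),\quad4,\quad(3,3,3),\quad5,\quad(2,2,2),\quad1.
\]
For a $u$-dimensional subspace in the second layer, $\mu_2$ and $\mu_3$ have domains of dimensions $2u$ and $u$, and \eqref{rec} gives the coranks $[5-2u]_+$ and $[2-u]_+$. For subspaces of dimensions $u_1,u_2,u_3$ in the third layer, the map $\mu_2$ into the first module of the fifth layer has a domain of dimension $u_2+u_3$ and corank $[2-u_2-u_3]_+$. Up to symmetry these are all the cases left.

(a)$\Rightarrow$(b) is trivial. For (b)$\Rightarrow$(c) we exhibit a failure for each quiver not listed in (c). Subspaces that are not mentioned are zero.

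\emph{Case 1: $\Gamma$ contains a path $x\to y\to z$.} Take $U_c^s=V_c^s$ for all $s,c$. The module $V_1^y$ contains an arrow from $y$ to $x$, which has length one, so $\mu_2(V_1^y)$ is not surjective. The nonzero module $V_1^z$ is a summand of $\theta V_1^y$, and $\tilde h_1(V_1^z)=-\dim V_0^z<0$. By Lemma \ref{fail}, $\mu_2(V^y_1)$ is not injective.

From now on every vertex is a sink or a source.

\emph{Case 2: some sink and some source are not adjacent.} By connectedness there are arrows $x\leftarrow y\to x'\leftarrow y'$ with $x$ and $y'$ not adjacent. Take $U_0^s=V_0^s$ for the neighbors $s$ of $x$. A path from $y$ through $x'$ to $y'$ is nonzero in $V_1^y$. It is not in the image of $\mu_2(V_1^y)$, because $e_{y'}U_0^s=0$ for all $s$. As $\tilde h_1(V_1^x)=-1$, this map is not injective either.

\emph{Case 3: every sink is adjacent to every source, and $\Gamma$ is not Dynkin.} Call the two classes of vertices $X$ and $Y$, where $|X|\ge|Y|$ and hence $|X|\ge2$. Let $a_{xy}\ge1$ be the number of arrows joining $x\in X$ and $y\in Y$. The $V_d^t$ are nonzero, rigid and pairwise nonisomorphic, so they have distinct dimension vectors. Thus $\dim V_d^t\to\infty$ as $d\to\infty$, and for each $t$ we have $\dim V^t_{d+1}>\dim V^t_d$ infinitely often.

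Number the layers consecutively so that layer $0$ is indexed by $X$ and is far from the projectives. Write $\nu_j(v)$, $h_j(v)$ and $\tilde h_j(v)$ for the values of $\dim$, $h_j$ and $\tilde h_j$ at the module indexed by $v$ in layer $j$. We may prescribe any values $0\le h_0(x)\le\nu_0(x)$. By Lemma \ref{fail} it suffices to arrange that $\tilde h_2(x)<0<\tilde h_3(y)$ for some $x$ and $y$.

Suppose first that $X$ has a partition into nonempty sets $X'$ and $X''$ such that, if $|Y|=1$, each part is joined to $Y$ by at least two arrows. Place layer $0$ so that $\nu_1(y_0)>\nu_{-1}(y_0)$ for some $y_0$. Then $\sum_xa_{xy_0}\nu_0(x)>2\nu_{-1}(y_0)$, so we may assume that $\sum_{x\in X'}a_{xy_0}\nu_0(x)>\nu_{-1}(y_0)$. Hence there are choices of $h_0$, vanishing on $X''$, for which $h_1(y_1)>0$ for some $y_1$. Take a minimal such choice. By minimality, $h_1(y)\le\max a_{xy'}$ for all $y$, the maximum being over all pairs $(x,y')$. On the other hand, $\sum_xa_{xy_1}h_0(x)>\nu_{-1}(y_1)$. If layer $0$ is far enough out, some $x$ therefore has
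\[
\tilde h_2(x)=\sum_ya_{xy}h_1(y)-h_0(x)<0.
\]
For $x''\in X''$ we have $h_2(x'')=\sum_ya_{x''y}h_1(y)$. If $|Y|\ge2$, any $y\ne y_1$ satisfies $\tilde h_3(y)\ge h_2(x'')-h_1(y)\ge h_1(y_1)>0$. If $Y=\{y\}$, then $\tilde h_3(y)\ge\bigl(\sum_{x''\in X''}a_{x''y}^2-1\bigr)h_1(y)>0$.

If there is no such partition, then, as $\Gamma$ is not Dynkin, we have $Y=\{y\}$ and $X=\{x,x'\}$ with $a_{xy}=1$ and $a_{x'y}=p\ge2$. Put $\alpha=\nu_{-1}(y)$ and $\beta=\nu_0(x)$. Since $\alpha=\nu_{-2}(x)+\beta$, we can place layer $0$ so that $\beta>\alpha/2>3p$. Also $p\nu_0(x')+\beta=\alpha+\nu_1(y)$ and $\nu_1(y)=\beta+\nu_2(x)$, so $p\nu_0(x')>\alpha$. We may therefore take $h_0(x)=\beta$ and $h_0(x')=\lceil\alpha/p\rceil-1$. Then $\eta=h_1(y)$ satisfies $\beta-p\le\eta<\beta$. So $\tilde h_2(x)=\eta-\beta<0$, while
\[
\tilde h_3(y)\ge p\bigl(p\eta-h_0(x')\bigr)-\eta>3\eta-\alpha\ge3\beta-3p-\alpha>0.
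\]

\emph{Case 4: every sink is adjacent to every source, and $\Gamma$ is Dynkin.} The only such quiver not listed in (c) has arrows from $1,2,3$ to $0$. Take $U_0^1=V_0^1$ and $U_0^2=V_0^2$. Then $h_0=(0,0,2)$ on $(V_0^1,V_0^2,V_0^3)$ and $h_1(V_1^0)=1$. Next, $\tilde h_2=(1,1,-1)$ on $(V_1^1,V_1^2,V_1^3)$ and $h_3(V_2^0)=1$. By Lemma \ref{fail}, $\mu_3(V_2^0)$ does not have maximal rank.
\end{proof}

\begin{example}
Theorem \ref{char} is strictly stronger than the omnipresent maximal rank property. Let $T:V\otimes W\to U$ be general, with $\dim V=4$, $\dim W=3$ and $\dim U=6$. The noninjective maps $k^4\to k^6$ and the nonsurjective maps $k^8\to k^6$ each form a set of codimension $3$. The lines in $W$ and the planes in $W$ each form a family of dimension $2$. So $T$ has maximal rank on $V\otimes W'$ for every $W'\subset W$, and it satisfies the inequality $\dim U<(\dim V)^2$ of \cite{DK}. However, $\GL(V)\times\GL(U)$ has dimension $52$ and acts on a space of dimension $72$, so $R(T)$ is not rigid. The inequality of Corollary \ref{ineq} fails as well, since $\dim\Ker T\cdot\dim U=36>16$.
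\end{example}

\begin{example}
The algebra in Theorem \ref{char}(a) can be far from tilted. Let $\Lambda=k[x]/(x^n)$ and $M_i=k[x]/(x^i)$, and take $1<i<n$. The minimal right almost split morphism ending at $M_i$ gives the representation $M_{i-1}\to M_i\leftarrow M_{i+1}$ of a quiver of type $A_3$. Its indecomposable summands have dimension vectors $(1,1,1)$, with multiplicity $i-1$, and $(0,1,1)$ and $(0,0,1)$, each with multiplicity one. They form a tilting representation, although $\Lambda$ has only one simple module.
\end{example}

\end{document}
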